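\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\CC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\rec}{\tilde\chi}
\newcommand{\Des}{\operatorname{Des}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Lefschetz characters of coset posets]{Coset posets of finite groups have nonzero Lefschetz character}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the action of a finite group on the order complex of its coset poset always has nonzero Lefschetz character. Under hypotheses on the nonabelian chief factors, we show that the reduced Euler characteristic is itself nonzero. This answers a question arising from work of K.~S.~Brown for all finite simple groups and all symmetric groups, except possibly $A_k$ and $S_k$ with $k$ of the form $2^a+2^b$.
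\end{abstract}
\maketitle

\section{Introduction}

We strengthen the theorem of Shareshian and Woodroofe \cite{SW} that coset posets of finite groups are not contractible. Let $\CC(G)$ be the set of cosets of proper subgroups of a finite group $G$, ordered by inclusion, and let $\Delta\CC(G)$ be its order complex. The group $G$ acts on this complex by left translation. The \emph{Lefschetz character} of the action is the virtual character afforded by $\sum_i(-1)^i\widetilde H_i(\Delta\CC(G);\QQ)$.

\begin{thm}\label{thm:A}
For every finite group $G$, the Lefschetz character of $\Delta\CC(G)$ is nonzero. Equivalently, there is some $g\in G$ with
\[
\sum_{g\in H\le G}\mu(H,G)\,[G:H]\ne0,
\]
where $\mu$ is the M\"obius function of the subgroup lattice.
\end{thm}

The value of the Lefschetz character at the identity is the reduced Euler characteristic $\rec(\Delta\CC(G))$. Our second theorem gives conditions under which one can take $g=1$.

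Each nonabelian chief factor of $G$ has the form $T^n$ with $T$ simple. The normalizer in $G$ of one of the $n$ factors induces on it an almost simple group $X$ with socle $T$. We call an integer $k$ \emph{sparse} if $k=2^a+2^b$ with $a>b\ge2$ and $a\ge7$. There are $O(\log^2x)$ sparse integers below $x$.

\begin{thm}\label{thm:B}
Suppose that every nonabelian chief factor $T^n$ of the finite group $G$ satisfies one of the following conditions.
\begin{enumerate}
\item $n=1$ and $T=A_k$, where $k$ is not sparse.
\item $n=1$ and $T$ is sporadic or the Tits group.
\item $T$ is of Lie type in characteristic $p$, the prime $p$ does not divide $2n-1$, and $X$ fixes each conjugacy class of parabolic subgroups of $T$.
\item $n=1$ and $T$ is of Lie type in characteristic at least $5$.
\end{enumerate}
Then $\rec(\Delta\CC(G))\ne0$.
\end{thm}

\begin{cor}
If $G$ is a direct product of finite simple groups and symmetric groups, none of which is $A_k$ or $S_k$ with $k$ sparse, then $\rec(\Delta\CC(G))\ne0$.
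\end{cor}

\subsection{History and motivation}

P.~Hall \cite{Hall} expressed the probability that $s$ random elements generate $G$ as
\[
P_G(s)=\sum_{H\le G}\mu(H,G)[G:H]^{-s}.
\]
Brown \cite{Brown} began the study of $\Delta\CC(G)$, prompted by Bouc's observation that $\rec(\Delta\CC(G))=-P_G(-1)$. He found no group for which this number vanishes, and he asked whether the complex can be contractible.

Shareshian and Woodroofe \cite{SW} answered this by showing that $\Delta\CC(G)$ is never $\mathbb F_2$-acyclic. The strongest earlier result for all finite groups is that of Guralnick, Shareshian and Woodroofe \cite{GSW}, who showed that it is never $\QQ$-acyclic. Theorem~\ref{thm:A} goes further: the even and odd parts of the reduced rational homology are never isomorphic as $G$-modules. The arguments in \cite{SW,GSW} use a separate group action for each chief factor. For Theorem~\ref{thm:A}, a single element must serve for all chief factors at once.

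Both papers record as open the question of whether $P_G(-1)$ is always nonzero. For solvable groups, nonvanishing follows from a formula of Gasch\"utz \cite{Gaschutz}. Patassini proved it for $PSL_2(q)$ and the Suzuki and small Ree groups in \cite{Pat09}, and for classical groups without graph automorphisms in \cite{Pat11}. Case (3) of Theorem~\ref{thm:B} overlaps with these results, and we follow his idea of computing the $p$-part of $P_G(-1)$ in the defining characteristic.

In \cite{Pat13}, Patassini treated $A_k$ for a family of degrees $k$ lying just above a prime, including $k=p+m$ with $3\le m\le35$ and $p>k/2$, along with some related monolithic groups. Case (1) requires no prime near $k$. Its proof is the main work of this paper.

\subsection{A brief description of our proofs}

Up to sign, the Lefschetz character is a product over a chief series. We study each factor through congruences in the Burnside ring, which reduce both theorems to statements about almost simple groups. We then apply the Classification.

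For Theorem~\ref{thm:A}, we show that the factor belonging to a minimal normal subgroup $N$ does not vanish identically on any coset of $N$. In Lie type this follows uniformly from the Steinberg character.

For Theorem~\ref{thm:B}, we find a prime at which the valuation of the factor can be computed exactly. For alternating groups of high degree, this prime is $2$. The factor is congruent, modulo a high power of $2$, to an explicit integer $B_k$. We determine the $2$-adic valuation of $B_k$ from the binary digits of $k$.

\subsection{Further comments}

\subsubsection{}
We do not prove that $P_G(-1)\ne0$ for every finite group. By Theorem~\ref{thm:B}, a counterexample must have one of three kinds of nonabelian chief factor: one that is not simple, a group $A_k$ with $k$ sparse, or a group of Lie type in characteristic $2$ or $3$ on which $G$ induces a graph automorphism. For sparse $k$, our recursion for $B_k$ has two leading terms that can cancel.

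\subsubsection{}
The sum in Theorem~\ref{thm:A} is the value at $g$ of $\sum_H\mu(H,G)1_H^G$. So every finite group has an irreducible complex module $V$ with $\sum_H\mu(H,G)\dim V^H\ne0$.

\subsubsection{}
The proofs combine. If $M\unlhd G$ and $G/M$ satisfies the hypothesis of Theorem~\ref{thm:B}, then the element $g$ of Theorem~\ref{thm:A} can be chosen in $M$.

\subsection{Contents of the paper}

Section~\ref{sec:pre} fixes notation. Section~\ref{sec:main} derives both theorems from three lemmas on simple groups. We treat alternating groups in Section~\ref{sec:alt}, leaving the valuation of $B_k$ to Section~\ref{sec:B}. Groups of Lie type and sporadic groups are treated in Sections~\ref{sec:lie} and~\ref{sec:spor}.

\section{Preliminaries}\label{sec:pre}

\subsection{Groups}

All groups are finite. For a prime $p$, we write $v_p$ for the $p$-adic valuation and $m_p$ for the $p$-part of an integer $m$. Given $N\unlhd G$, a \emph{supplement} is a subgroup $H$ with $HN=G$. Names of groups follow \cite{Atlas}. We regard $B_2(2)'$, $G_2(2)'$ and ${}^2G_2(3)'$ as $L_2(9)$, $U_3(3)$ and $L_2(8)$, and we count the Tits group ${}^2F_4(2)'$ as sporadic.

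\subsection{Lefschetz characters}

For $N\unlhd G$ and $g\in G$, set
\[
\Lambda_{G,N}(g)=\sum_{g\in H,\ HN=G}\mu(H,G)[G:H],\qquad \Lambda_G=\Lambda_{G,G}.
\]
The element $g$ fixes $Hx$ exactly when $g\in H$, and the cosets containing $Hx$ correspond to the subgroups containing $H$. Hall's formula for the Euler characteristic of a poset therefore gives $\rec(\Delta(\CC(G)^g))=-\Lambda_G(g)$. By the Hopf trace formula, the Lefschetz character is $-\Lambda_G$.

\subsection{Virtual $G$-sets}

Fix a perfect normal subgroup $N$ of $G$. A \emph{virtual $(G,N)$-set} is a rational combination $\Phi=\sum c_H[G/H]$, with $H$ running over representatives of the conjugacy classes of supplements. Equivalently, it is a combination of $G$-sets on which $N$ is transitive. It is \emph{integral} if every $c_H$ is an integer. Its \emph{mark} at $K\le G$ is $\Phi(K)=\sum c_H|(G/H)^K|$. We also set
\[
\Phi^{(t)}=\sum c_H[G:H]^t,\qquad \Lambda_\Phi(g)=\sum c_H[G:H]\,|(G/H)^g|,
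\]
so that $\Lambda_\Phi(1)=\Phi^{(2)}$.

M\"obius inversion, as in \cite{Gluck}, recovers the coefficients from the marks at supplements:
\begin{equation}\label{eq:inv}
[N_G(H):H]\,c_H=\sum_{K\ge H}\mu(H,K)\Phi(K).
\end{equation}
Counting the conjugates of $H$ that contain $g$, we obtain
\begin{equation}\label{eq:lam}
\Lambda_\Phi(g)=\sum_{g\in H,\ HN=G}[G:H]\sum_{K\ge H}\mu(H,K)\Phi(K).
\end{equation}

Let $E_G$ be the virtual $(G,N)$-set with mark $1$ at $G$ and mark $0$ at every other supplement. Then $\Lambda_{E_G}=\Lambda_{G,N}$. By \cite[Theorem 4.5]{HIO}, $[N_G(H):H]$ divides $\mu(H,G)$ whenever $HG'=G$. As $N$ is perfect, it follows that $E_G$ is integral.

\section{Proof of Theorems~\ref{thm:A} and~\ref{thm:B}}\label{sec:main}

\subsection{A product formula}

The case $g=1$ of the next lemma is in \cite{Brown}, and the same argument works in general.

\begin{lem}\label{lem:prod}
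If $N\unlhd G$ and $g\in G$, then $\Lambda_G(g)=\Lambda_{G/N}(gN)\,\Lambda_{G,N}(g)$.
\end{lem}

\begin{proof}
The probability that $g$ and $s$ random elements generate $G$ is $\sum_{H\ni g}\mu(H,G)[G:H]^{-s}$. Now prescribe the images of the $s$ elements in $G/N$, so that together with $gN$ they generate $G/N$. The conditional probability is the same sum restricted to supplements. This gives a factorization of finite Dirichlet series for every positive integer $s$, and hence for all $s$. Take $s=-1$.
\end{proof}

The following two results are what we actually prove.

\begin{thm}\label{thm:Astep}
If $N$ is a minimal normal subgroup of $G$, then every coset of $N$ contains an element $g$ with $\Lambda_{G,N}(g)\ne0$.
\end{thm}

\begin{thm}\label{thm:Bstep}
If $N$ is a minimal normal subgroup of $G$ that is abelian or satisfies one of the conditions in Theorem~\ref{thm:B}, then $\Lambda_{G,N}(1)\ne0$.
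\end{thm}

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B}, assuming Theorems~\ref{thm:Astep} and~\ref{thm:Bstep}]
We use induction on $|G|$, noting that $\Lambda_G=1$ when $G$ is trivial. Let $N$ be a minimal normal subgroup. Choose a coset of $N$ at which $\Lambda_{G/N}$ is nonzero, and choose $g$ in this coset by Theorem~\ref{thm:Astep}. Then $\Lambda_G(g)\ne0$ by Lemma~\ref{lem:prod}. The same induction with $g=1$ gives Theorem~\ref{thm:B}.
\end{proof}

\subsection{Congruences}

In this subsection, $N$ is a perfect normal subgroup of $G$, and $\Phi$ is a virtual $(G,N)$-set with $\Phi(G)=1$ whose marks at supplements are integers.

\begin{lem}\label{lem:cong}
Suppose that $d$ divides $[G:H]$ for every proper supplement $H$ with $\Phi(H)\ne0$.
\begin{enumerate}
\item For all $g\in G$, we have $\Lambda_{G,N}(g)\equiv\Lambda_\Phi(g)\pmod d$.
\item If $\Phi$ is integral, then $E_G^{(t)}\equiv\Phi^{(t)}\pmod{d^t}$.
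\end{enumerate}
\end{lem}

\begin{proof}
Apply (\ref{eq:inv}) and (\ref{eq:lam}) to $\Phi-E_G$. A supplement contributes only if it lies in one at which $\Phi-E_G$ has nonzero mark. Its index is then divisible by $d$.
\end{proof}

\begin{lem}\label{lem:sharp}
Let $\Phi$ be integral, let $t\ge2$ be even, and let $b<v_p(|N|)$. Suppose that every proper supplement $H$ with $\Phi(H)\ne0$ satisfies $v_p([G:H])\ge b$ and $O_p(H\cap N)=1$. Then $E_G^{(t)}\equiv\Phi^{(t)}$ modulo $p^{bt+1}$, and modulo $2^{bt+2}$ if $p=2$.
\end{lem}

\begin{proof}
Write $\Phi-E_G=\sum c_H[G/H]$. Only supplements with $v_p([G:H])\ge b$ occur, and we may ignore those for which the inequality is strict. Sort the others by the conjugacy class of a Sylow $p$-subgroup $P$ of $H\cap N$. Fix one such $P$, which is nontrivial, and choose the representatives $H$ in its class to contain $P$. Below we sum over these $H$. They are the only terms for which $P$ has a fixed point on $G/H$.

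By Sylow's Theorem, $(G/H)^P\cong N_G(P)/N_H(P)$. By the Frattini argument, $N_H(P)$ is a supplement. The mark of $\Phi-E_G$ vanishes at each supplement in which $P$ is normal. Hence $\sum c_H[N_G(P)/N_H(P)]$ has mark zero at each of its point stabilizers, and so is zero. It follows that
\[
\sum c_H[G:H]^t[H:N_H(P)]^t=0.
\]
Finally, $[H:N_H(P)]^t$ is congruent to $1$ modulo $p$, and modulo $8$ if $p=2$.
\end{proof}

\subsection{Minimal normal subgroups}

Let $N$ be a minimal normal subgroup of $G$. If $N$ is abelian, then every proper supplement has index $|N|$. So $\Lambda_{G,N}(g)\equiv1\pmod{|N|}$ for all $g$, which proves Theorems~\ref{thm:Astep} and~\ref{thm:Bstep} in this case.

Assume now that $N=T_1\times\dots\times T_n$, with each $T_i$ isomorphic to the nonabelian simple group $T$. Set $G_1=N_G(T_1)$ and $X=G_1/C_G(T_1)$, and identify $T$ with the socle of $X$. The reduction from $G$ to $X$ below is a variant of those in \cite{DL,JS}.

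For a supplement $H$ to $N$, let $X_H$ be the image of $H\cap G_1$ in $X$. This is a supplement to $T$. As $G=G_1H$, the index $[X:X_H]$ divides $[G:H]$.

\begin{lem}\label{lem:diag}
If $H$ is a proper supplement with $X_H=X$, then $[G:H]=|T|^j$ for some integer $j\ge n/2$.
\end{lem}

\begin{proof}
The projection of $H\cap N$ to $T_1$ is normal in $X$, and $H$ permutes the $T_i$ transitively. So $H\cap N$ is trivial or is a proper subdirect product. In the second case it is a product of full diagonal subgroups, one for each block of an $H$-invariant partition of the factors. The blocks have a common size, which is at least $2$.
\end{proof}

Given an $X$-set $\Omega$ on which $T$ is transitive, let $\Omega^*$ be the $G$-set of $G_1$-equivariant maps $G\to\Omega$. As an $N$-set it is a product of $n$ copies of $\Omega$, so $N$ is transitive on it. For a supplement $H$, evaluation at $1$ identifies $(\Omega^*)^H$ with $\Omega^{X_H}$. Extending linearly, we obtain from each virtual $(X,T)$-set $\Phi$ a virtual $(G,N)$-set $\Phi^*$ with
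\[
\Phi^*(H)=\Phi(X_H)\qquad\text{and}\qquad(\Phi^*)^{(t)}=\Phi^{(nt)}.
\]

\begin{cor}\label{cor:red}
The following congruences hold.
\begin{enumerate}
\item $\Lambda_{G,N}(1)\equiv E_X^{(2n)}\pmod{|T|^{\max(n,2)}}$.
\item Let $p$ be a prime dividing $|T|$. Suppose that $\Phi$ is an integral virtual $(X,T)$-set with $\Phi(X)=1$ that vanishes at all proper supplements of index prime to $p$. Then $\Lambda_{G,N}(g)\equiv\Lambda_{\Phi^*}(g)\pmod p$ for all $g\in G$.
\end{enumerate}
\end{cor}

\begin{proof}
Apply Lemmas~\ref{lem:cong} and~\ref{lem:diag} to $E_X^*$ and to $\Phi^*$.
\end{proof}

The next definition adapts to cosets the notion of universal $p$-generation from \cite{SW}.

\begin{defn}
Let $p$ be a prime dividing $|T|$. An element $x\in X$ is \emph{$p$-generating} if no proper supplement of index prime to $p$ contains $x$.
\end{defn}

\begin{cor}\label{cor:gen}
If every coset of $T$ in $X$ contains an element that is $p$-generating for some $p$, then Theorem~\ref{thm:Astep} holds for $N$.
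\end{cor}

\begin{proof}
Given $g\in G$, let $i>0$ be least with $g^i\in G_1$. As $h$ runs over $T_1$, the image of $(hg)^i$ in $X$ runs over a coset of $T$. Choose $h$ so that this image is $p$-generating. If a supplement $H$ contains $hg$ and has index prime to $p$, then $X_H=X$, and so $H=G$ by Lemma~\ref{lem:diag}. Thus $\Lambda_{G,N}(hg)\equiv1\pmod p$.
\end{proof}

It remains to prove three lemmas.

\begin{lem}\label{lem:cosets}
If $T$ is sporadic or is $A_k$ with $k\ge7$, then every coset of $T$ in $X$ contains an element that is $p$-generating for some $p$.
\end{lem}

\begin{lem}\label{lem:steinberg}
Theorem~\ref{thm:Astep} holds if $T$ is of Lie type.
\end{lem}

\begin{lem}\label{lem:nondiv}
Under any of the conditions in Theorem~\ref{thm:B}, the integer $E_X^{(2n)}$ is not divisible by $|T|^{\max(n,2)}$.
\end{lem}

Theorem~\ref{thm:Astep} follows from Corollary~\ref{cor:gen} and Lemmas~\ref{lem:cosets} and~\ref{lem:steinberg}. Theorem~\ref{thm:Bstep} follows from Corollary~\ref{cor:red} and Lemma~\ref{lem:nondiv}. We treat $A_5\cong L_2(5)$ and $A_6\cong L_2(9)$ as groups of Lie type, and we treat $A_7$ with the sporadic groups.

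By \cite[Theorem 1.1]{GSW}, every finite simple group has an element $x$ and a prime $p$ such that $x$ generates the group together with any Sylow $p$-subgroup. This proves Lemma~\ref{lem:cosets} for the trivial coset. So for that lemma we need only consider the outer coset when $[X:T]=2$.

\section{Alternating groups}\label{sec:alt}

Here we prove Lemmas~\ref{lem:cosets} and~\ref{lem:nondiv} for $T=A_k$ with $k\ge8$. Thus $X$ is $A_k$ or $S_k$.

Let $p$ be a prime with $k/2<p\le k-3$. A subgroup of index prime to $p$ contains a $p$-cycle. If it is transitive, then it is primitive, and it contains $A_k$ by Jordan's Theorem \cite[Theorem 3.3E]{DM}.

\subsection{Odd permutations}

Let $x$ be a $k$-cycle if $k$ is even. If $k$ is odd, let $x$ have two cycles, of lengths $(k\pm1)/2$. In both cases $x$ is odd.

Unless $k$ is $9$ or $13$, there is a prime $p$ with $\lceil k/2\rceil<p\le k-3$. This follows from \cite{Nagura} for $k\ge49$ and by inspection otherwise. Together with any $p$-cycle, $x$ generates a transitive group, so $x$ is $p$-generating.

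For $k=9,13$, take $p=k-2$. In these degrees, $S_k$ is the only primitive group containing both a $p$-cycle and an odd permutation \cite[Appendix B]{DM}. This proves Lemma~\ref{lem:cosets}.

\subsection{Degrees at most $97$}

We use a prime just below $k$, as in \cite{Pat13}. Let $p$ be the largest prime not exceeding $k-3$, except that for $k=13,19,26$ we take $p=11,11,19$. Then $p>k/2$, and $m=k-p$ satisfies $2\le m\le8$. Every proper supplement of index prime to $p$ is intransitive. (For $k=13$ we again use the list of primitive groups.)

For a composition $\alpha=(\alpha_1,\dots,\alpha_r)$, let $\Omega_\alpha$ be the set of sequences of disjoint subsets of $\{1,\dots,k\}$ of sizes $\alpha_1,\dots,\alpha_r$. Let $\Phi=\sum(-1)^r[\Omega_\alpha]$, summed over all compositions of $0,1,\dots,m$.

A subgroup containing a $p$-cycle has one orbit of length at least $p$. The mark of $\Phi$ at such a subgroup is $\sum_U(-1)^{|U|}$, where $U$ runs over all sets of the remaining orbits. This vanishes if the subgroup is intransitive. Lemma~\ref{lem:cong} gives
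\[
E_X^{(2)}\equiv\sum_{j=0}^m\binom kj^2f_j\pmod{p^2},\qquad\text{where}\quad\sum_jf_j\frac{z^j}{j!^2}=\Bigl(\sum_j\frac{z^j}{j!^2}\Bigr)^{-1}.
\]

Write $h_j=1+\frac12+\dots+\frac1j$. We have $\binom kj\equiv\binom mj(1+p(h_m-h_{m-j}))$ modulo $p^2$, and $\sum_j\binom mj^2f_j=0$. So $E_X^{(2)}\equiv pb_m/m\pmod{p^2}$, where $b_m=-2m\sum_j\binom mj^2f_jh_{m-j}$. The values $b_2,\dots,b_8$ are
\[
10,\quad-2^2\cdot23,\quad2\cdot677,\quad-2^2\cdot71\cdot103,\quad2^2\cdot7^5\cdot13,\quad-34555880,\quad1748176714.
\]
In no case does our prime $p$ divide $b_m$. (The pairs with $m\ge7$ involve only $p=11$, $19$, $23$, $31$, $47$, $53$, $61$, $73$, $83$, $89$.) Hence $p^2$ does not divide $E_X^{(2)}$.

\subsection{Degrees at least $98$}

For the rest of this section and in the next, $v$ means $v_2$. We write $s(k)$ for the number of ones in the binary expansion of $k$, and set $\lambda(k)=\lfloor\log_2k\rfloor$ and $\lambda(0)=0$. Define integers $a_d(t)$ and $\Pi(\ell,d)$ by
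\[
F_t(z)=\sum_{j\ge0}\frac{z^j}{j!^t},\qquad\log F_t(z)=\sum_{d\ge1}a_d(t)\frac{z^d}{d!^t},\qquad\Pi(\ell,d)=\frac{(\ell d)!}{\ell!\,d!^\ell}.
\]
Define $B_k$ by $B_1=-1$ and
\begin{equation}\label{eq:Bdef}
\sum_{\ell d=k}\Pi(\ell,d)^2B_\ell\,a_d(2\ell)=0\qquad(k\ge2).
\end{equation}

\begin{lem}\label{lem:altcong}
If $k\ge98$, then $E_X^{(2)}\equiv B_k\pmod{2^{3\lambda(k)-1}}$.
\end{lem}

\begin{proof}
We first work with rational combinations of arbitrary transitive $S_k$-sets, defining marks and $\Phi^{(t)}$ as before. Set
\[
\tau_d=\sum_\alpha\frac{(-1)^{r-1}}r[S_d/S_\alpha],
\]
where $\alpha=(\alpha_1,\dots,\alpha_r)$ runs over the compositions of $d$ and $S_\alpha$ is the Young subgroup. Then $\tau_d^{(t)}=a_d(t)$. The mark of $\tau_d$ at a subgroup with $o$ orbits is $\sum_r(-1)^{r-1}(r-1)!\,S(o,r)$, where $S(o,r)$ is a Stirling number of the second kind. This sum is $1$ if $o=1$ and is $0$ otherwise.

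Define a bilinear product by $[S_\ell/U]*[S_d/V]=[S_{\ell d}/(V\wr U)]$. Then
\[
(\Phi*\Psi)^{(t)}=\Pi(\ell,d)^t\,\Phi^{(t)}\,\Psi^{(\ell t)}.
\]
A point of $S_{\ell d}/(V\wr U)$ is a partition into $\ell$ blocks of size $d$, with a $U$-structure on the set of blocks and a $V$-structure on each block. Suppose that $\Phi$ vanishes at intransitive subgroups of $S_\ell$. It follows that $\Phi*\tau_d$ also vanishes at intransitive subgroups. Its mark at a transitive subgroup $H$ is $\sum_\cB\Phi(H^\cB)$, where $\cB$ runs over the $H$-invariant partitions into $\ell$ blocks and $H^\cB$ is the group induced on $\cB$.

Now define $\Phi_1=-[S_1/S_1]$ and $\sum_{\ell d=k}\Phi_\ell*\tau_d=0$ for $k\ge2$. Then $\Phi_k^{(2)}=B_k$. By induction, $\Phi_k$ vanishes at intransitive subgroups, and its mark at a transitive subgroup $H$ is $-\mu(\hat0,\hat1)$ in the lattice of $H$-invariant partitions. This mark is $1$ if $H$ is primitive. It is $0$ if $H$ is imprimitive with a unique minimal block system.

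We claim that if $\Phi_k(H)\ne0$ and $H\not\ge A_k$, then $v([S_k:H])\ge3\lambda(k)$. Recall that $v(k!)\ge k-\lambda(k)-1$. If $H$ is primitive, then $|H|<50k^{\sqrt k}$ by \cite[Corollary 1.1]{Maroti}. The claim follows in this case, since for $k\ge98$ we have
\[
k-\lambda(k)-1-\log_250-\sqrt k\log_2k\ge3\lambda(k).
\]
Otherwise $H$ has distinct minimal block systems $\cB$ and $\cB'$, with blocks of sizes $d\le d'$. The kernel $K$ of the action on $\cB$ acts faithfully on $\cB'$. If $d=2$, then $K$ is an elementary abelian $2$-group of degree at most $k/2$. So $|K|\le2^{k/4}$ and $v([S_k:H])\ge k/4$. If $d\ge3$, then $|H|$ divides $\lfloor k/3\rfloor!^2$, so $v([S_k:H])\ge v(k!)/3$. Both bounds are at least $3\lambda(k)$.

Finally, we convert $\Phi_k$ into a virtual $(X,A_k)$-set. It is a sum of terms $\pm j^{-1}[S_k/W]$, where $j\le k$ and $W=S_\alpha\wr U$ for a composition $\alpha$ of some $d\ge2$. If $W\not\le A_k$, then $A_k$ is transitive on $S_k/W$, and we keep the term. If $W\le A_k$, we delete the term when $X=S_k$, and we split it into its two orbits when $X=A_k$. The marks at supplements do not change.

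When $W\le A_k$, the group $S_\alpha$ is trivial, so $v([S_k:W])\ge\lfloor k/2\rfloor$. Thus $\Phi_k^{(2)}$ changes by a number of valuation at least $k-2-\lambda(k)$, which exceeds $3\lambda(k)$. Now apply Lemma~\ref{lem:cong}(1) with $g=1$.
\end{proof}

Set $\epsilon(k)=1$ if $k$ is odd, $\epsilon(k)=4$ if $k$ is an even power of $2$ (that is, $k=2,4,8,\dots$), and $\epsilon(k)=3$ otherwise. Define
\[
\nu(k)=\lambda(k)+s(k)+2v(k)-\epsilon(k).
\]
We prove the following result in the next section.

\begin{thm}\label{thm:val}
For $k\ge2$ we have $v(B_k)\ge\nu(k)$. Equality holds unless $k=4$, or $4\mid k$ and $s(k)=2$.
\end{thm}

Since $s(k)+v(k)\le\lambda(k)+1$, we have $\nu(k)\le3\lambda(k)-2$ for $k\ge98$. So if $k\ge98$ is not sparse, then $v(E_X^{(2)})=\nu(k)<v(|T|^2)$. This completes the proof of Lemma~\ref{lem:nondiv} for $k\ge8$.

\section{The integers $B_k$}\label{sec:B}

Here we prove Theorem~\ref{thm:val}. Up to sign, the numbers $a_d(2)$ are those attached by Carlitz \cite{Carlitz} to the zeros of the Bessel function $J_0$. We compare $F_t(x)$ with $F_t(x^2/\kappa)$ for a suitable $2$-adic constant $\kappa$, in the spirit of Dwork \cite{Dwork}.

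\subsection{Rings of power series}

Fix an even integer $t\ge2$, and write each $f\in\QQ_2[[z]]$ as $\sum f_nz^n/n!^t$. Then $(fg)_n=\sum_i\binom ni^tf_ig_{n-i}$. Let $n=i+j$ with $i,j\ge1$. By Kummer's Theorem, $c=v\binom ni$ is the number of carries in this addition, so
\begin{equation}\label{eq:carry}
\max(\lambda(i),\lambda(j))+c\ge\lambda(n),\qquad v(i)+c\ge v(n),\qquad s(i)+s(j)=s(n)+c.
\end{equation}
It follows that
\[
\cL=\{f:v(f_n)\ge\lambda(n)\text{ for all }n\}
\]
is a ring, and that for $t\ge4$,
\[
\cI=\{f:f_0=0\text{ and }v(f_n)\ge\lambda(n)+2v(n)\text{ for all }n\ge1\}
\]
is an ideal of $\cL$ containing $z$. Both are closed under $2$-adic limits.

Let $\cT$ be the ring of power series in $u$ over $\ZZ_2$ whose coefficients tend to $0$. For $\phi\in\cT$, set
\[
\av\phi=F_t(z)^{-1}\sum_{n\ge0}\phi(n)\frac{z^n}{n!^t}.
\]
Equivalently, $\phi(n)=\sum_j\binom nj^t\av\phi_j$, an analogue of Mahler's expansion. In particular, the series $y=\av u=zF_t'/F_t$ has $y_n=na_n(t)$.

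\begin{lem}\label{lem:mahler}
Let $\phi\in\cT$ and $n\ge1$.
\begin{enumerate}
\item We have $\av\phi\in\cL$.
\item If $n$ is a power of $2$, then $v(y_n)=\lambda(n)$. Otherwise $v(y_n)>\lambda(n)$.
\item If $t\ge4$, then $\av{u^3\phi}\in\cI$, and $v(\av{u^3}_n)=3\lambda(n)$ when $n$ is a power of $2$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $n'=n-2^{\lambda(n)}$ and $f=\av\phi$. Then
\[
f_n=\phi(n)-\phi(n')-\sum_{0<j<n}f_j\left(\binom nj^t-\binom{n'}j^t\right).
\]
Vandermonde's identity gives $v\bigl(\binom nj-\binom{n'}j\bigr)\ge\lambda(n)-\lambda(j)$. Claim (1) follows by induction on $n$.

For (2), take $\phi=u$ and work modulo $2^{\lambda(n)+1}$. As $t$ is even, the terms with $j<2^{\lambda(n)}$ vanish. This settles the case $n'=0$. If $n'>0$, then by induction the term with $j=2^{\lambda(n)}$ cancels $n-n'$, and the later terms vanish.

For (3), replace $\phi$ by $u^3\phi$. Since $v(n')\ge v(n)$, the difference of the values at $n$ and $n'$ has valuation at least $\lambda(n)+2v(n)$. Both $\binom nj$ and $\binom{n'}j$ have valuation at least $v(n)-v(j)$. So the difference of their $t$-th powers has valuation at least $\lambda(n)-\lambda(j)+2(v(n)-v(j))$, and induction gives $\av{u^3\phi}\in\cI$. If $n'=0$, then the $j$-th term has valuation at least $3v(j)+t(v(n)-v(j))>3v(n)$.
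\end{proof}

\subsection{Halving the degree}

\begin{lem}\label{lem:h}
There exist $\omega\in1+4\ZZ_2$ and $h\in4u^3+8u^3\cT$ such that $\omega^n(2n-1)!!^2=\exp h(n)$ for all $n\ge0$.
\end{lem}

\begin{proof}
Since $(2i+1)^2=1+4(i^2+i)$, we have
\[
\log\bigl((2n-1)!!^2\bigr)=\sum_{r\ge1}\frac{(-1)^{r-1}4^r}r\,p_r(n),\qquad p_r(n)=\sum_{i=0}^{n-1}(i^2+i)^r.
\]
Each $p_r$ is an odd polynomial, as $i^2+i$ is invariant under $i\mapsto-1-i$. In a sum of powers, the coefficient of $n^c$ is an integer times a Bernoulli number, divided by $c$. Only odd $c$ contribute, so the coefficients of $p_r$ lie in $\frac12\ZZ_2$. Moreover, $p_1=(n^3-n)/3$ and $p_2=(n^3-n)(3n^2-2)/15$. The logarithm is therefore $\frac43(n^3-n)$ plus the value of an odd element of $8\cT$. Choose $\omega$ to remove the linear term.
\end{proof}

Define $D_d(t)=a_d(t)$ for odd $d$, and
\[
D_{2n}(t)=a_{2n}(t)-\omega^{nt/2}(2n-1)!!^t\,a_n(t).
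\]
If $k=2\ell n$, then $\Pi(\ell,2n)(2n-1)!!^\ell=(k-1)!!\,\Pi(\ell,n)$. So for even $k\ge4$, we may subtract from (\ref{eq:Bdef}) a multiple of the same relation for $k/2$, and this replaces each $a_d$ by $D_d$. Hence for all $k\ge3$,
\begin{equation}\label{eq:Brec}
B_k=D_k(2)-\sum_{\ell d=k,\ 1<\ell<k}U_\ell,\qquad\text{where}\quad U_\ell=\Pi(\ell,d)^2B_\ell\,D_d(2\ell).
\end{equation}

Now set
\[
\kappa=(4/\omega)^{t/2},\qquad\gamma=\exp(-th/2),\qquad\rho=\av{\gamma\cdot(1+2u)^{-t}}/\av\gamma.
\]
Then $v(\kappa)=t$, and $\gamma\in1+2tu^3+4tu^3\cT$, and $(1+2u)^{-t}\in1+4\cT$.

With $z=x^2/\kappa$, we have $x^{2n}/(2n)!^t=\gamma(n)z^n/n!^t$. Therefore $F_t(\pm x)=F_t(z)\av\gamma(1\pm x\rho)$, where $\av\gamma$ and $\rho$ are series in $z$. Taking the even part of $\log F_t(x)$, we obtain
\begin{equation}\label{eq:R}
R:=\sum_{n\ge1}\gamma(n)D_{2n}(t)\frac{z^n}{n!^t}=\log\av\gamma+\tfrac12\log(1-\kappa z\rho^2).
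\end{equation}
As $\gamma(n)$ is a unit, $v(D_{2n}(t))=v(R_n)$.

\begin{lem}\label{lem:Dbig}
Let $t\ge4$ be even. If $d\ge3$ is odd, then $v(D_d(t))\ge\lambda(d)+1$. If $d$ is even, then
\[
v(D_d(t))\ge\lambda(d)+2v(d)+v(t)-2,
\]
with equality when $d$ is a power of $2$ and $(d,t)\ne(2,4)$.
\end{lem}

\begin{proof}
The first claim is Lemma~\ref{lem:mahler}(2). The same lemma gives $\av\gamma\in1+2t\av{u^3}+4t\cI$ and $\rho\in1+4\cL$. Expanding the logarithms in (\ref{eq:R}), we find
\[
R\in2t\av{u^3}-\tfrac\kappa2z+4t\cI.
\]
Here $v(\kappa/2)=t-1\ge v(2t)$, with equality only for $t=4$. Now apply Lemma~\ref{lem:mahler}(3).
\end{proof}

\begin{lem}\label{lem:Dtwo}
Let $k\ge3$. Then $v(D_k(2))=\nu(k)$ if $4\nmid k$, and $v(D_k(2))>\nu(k)$ if $4\mid k$.
\end{lem}

\begin{proof}
Take $t=2$. We then have the identities
\begin{equation}\label{eq:ode}
\av{u^2\phi(u)}=z\av{\phi(u+1)},\qquad zy'+y^2=z.
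\end{equation}
Set $w(n)=\lambda(n)+s(n)$ and
\[
\cM=\{f:v(f_n)\ge w(\lfloor n/2\rfloor)\text{ for all }n\}.
\]
By (\ref{eq:carry}), $w$ is subadditive. Also $w(1)=1$, and $\binom{i+j}i$ is even when $i$ and $j$ are odd. So $\cM$ is a ring, and it contains $z$.

We prove the lemma by induction on $k$, together with the claim that $v(y_k)=w(k)-1$ for all $k\ge1$. Note that $y_1=1$.

Let $k\ge3$ be odd. By (\ref{eq:ode}),
\[
ky_k=-\sum_{0<i<k/2}2\binom ki^2y_iy_{k-i}.
\]
By (\ref{eq:carry}) and induction, the $i$-th term has valuation at least $w(k)-1+\lambda(i)$, with equality for $i=1$. So $v(y_k)=v(D_k(2))=w(k)-1=\nu(k)$.

Let $k=2n$, and work modulo $z^{n+1}$. By induction, $y\in\cM$. Then (\ref{eq:ode}) shows that $\av\phi\in\cM$ for all $\phi\in\cT$, and that
\[
\av\gamma\in1+4z(1+y)+8z\cM.
\]
Also $\rho\in1+4\cM$ and $v(\kappa)=2$. So (\ref{eq:R}) gives
\[
R\in z\,(2e+4z+4y+8\cM)
\]
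for some unit $e\in\ZZ_2$. Now $(zf)_n=n^2f_{n-1}$ for every series $f$, and there are three cases.
\begin{itemize}
\item If $n=1$, then $v(R_n)=1$.
\item If $n\ge3$ is odd, then the term $4y$ dominates, and $v(R_n)=w(n-1)+1=w(n)=\nu(k)$.
\item If $n$ is even, then $v(R_n)\ge2v(n)+w(n-1)+1=\nu(k)+v(n)$.
\end{itemize}
In each case $v(D_k(2))>w(n)-1-v(n)=v(a_n(2))$. Hence $v(a_k(2))=v(a_n(2))$, and so $v(y_k)=v(y_n)+1=w(k)-1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:val}}

We use induction, starting from $B_2=-1$. Let $k\ge3$, and consider a term $U_\ell$ of (\ref{eq:Brec}). Put $\sigma=s(d)-1$ and $c=s(\ell)s(d)-s(k)\ge0$. Legendre's formula gives
\[
v(\Pi(\ell,d))=(\ell-s(\ell))\sigma+c.
\]

Suppose first that $d$ is a power of $2$, so that $\sigma=c=0$. By induction and Lemma~\ref{lem:Dbig},
\[
v(U_\ell)-\nu(k)\ge\epsilon(k)-\epsilon(\ell)+v(\ell)-1.
\]
The right side is $1$ for odd $\ell$, and is $v(\ell)-1$ for even $\ell$. So it is positive unless $v(\ell)=1$. There is one such term if $4\mid k$, and there is none otherwise. For this term, the bounds on $B_\ell$ and $D_d(2\ell)$ are both attained unless $k=4$. It then has valuation exactly $\nu(k)$.

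Now suppose that $\sigma\ge1$. If $c=0$, then the multiplication of $\ell$ by $d$ has no carries, so in all cases $\lambda(k)\le\lambda(\ell)+\lambda(d)+c$. Also $s(k)-s(\ell)=s(\ell)\sigma-c$. Put $\eta=1$ if $d$ is odd, and $\eta=v(\ell)-1$ if $d$ is even. Induction and Lemma~\ref{lem:Dbig} give
\[
v(U_\ell)-\nu(k)\ge(2\ell-3s(\ell))\sigma+2c+\zeta,\qquad\text{where}\quad\zeta=\epsilon(k)-\epsilon(\ell)+\eta.
\]
If $\ell$ is odd, then $\zeta=1$. If $\ell$ is even, then $\zeta\ge-1$, and $\zeta\ge0$ when $d$ is odd. The number $2\ell-3s(\ell)$ is $1$ for $\ell=2$, is $0$ for $\ell=3$, and is at least $4$ for $\ell\ge4$. So the right side is never negative. It is positive unless $\ell=2$, $d$ is even and $\sigma=1$, which forces $4\mid k$ and $s(k)=2$.

Together with Lemma~\ref{lem:Dtwo}, this shows that every term of (\ref{eq:Brec}) has valuation at least $\nu(k)$. Outside the excluded cases, exactly one term has valuation $\nu(k)$. It is $D_k(2)$ if $4\nmid k$, and it is the term $U_\ell$ with $d$ a power of $2$ and $v(\ell)=1$ if $4\mid k$. \qed

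\section{Groups of Lie type}\label{sec:lie}

Here we prove Lemma~\ref{lem:steinberg} and cases (3) and (4) of Lemma~\ref{lem:nondiv}. General references are \cite[Chapters 2 and 3]{GLS}.

Let $T$ have characteristic $p$, and let $(W,I)$ be the Coxeter system of its $BN$-pair. For $J\subseteq I$, let $\Omega_J$ be the set of parabolic subgroups of type $J$. Thus $\Omega_\emptyset$ consists of the Borel subgroups, and $\Omega_I=\{T\}$. The group $X$ permutes $I$. We set
\[
\Phi=\sum_J(-1)^{|(I\setminus J)/X|}[\Omega_J],
\]
where $J$ runs over the $X$-invariant subsets of $I$. This is an integral virtual $(X,T)$-set with $\Phi(X)=1$.

\begin{lem}\label{lem:building}
If $K$ is a supplement with $O_p(K\cap T)\ne1$, then $\Phi(K)=0$. In particular, $\Phi$ vanishes at all proper supplements of index prime to $p$.
\end{lem}

\begin{proof}
Consider the poset of parabolic subgroups normalized by $K$. Each has an $X$-invariant type $J$, and the interval above it is Boolean of rank $|(I\setminus J)/X|$. So $-\Phi(K)$ is the reduced Euler characteristic of the proper part of this poset.

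The poset of proper parabolic subgroups of $T$ is homotopy equivalent to the poset of nontrivial $p$-subgroups of $T$, equivariantly for $X$ (see \cite{Quillen,TW}). If $Q=O_p(K\cap T)\ne1$, then the $K$-fixed part of the latter poset contracts via $P\le PQ\ge Q$. This proves the first claim.

By Tits's Lemma \cite[(1.6)]{Seitz}, a proper subgroup of $T$ containing a Sylow $p$-subgroup lies in a proper parabolic subgroup. It then contains the unipotent radical of that parabolic subgroup, and the second claim follows.
\end{proof}

\subsection{The Steinberg character}

\begin{proof}[Proof of Lemma~\ref{lem:steinberg}]
Let $\Theta$ be the virtual permutation character of $\Phi^*$. Each $|\Omega_J|$ is congruent to $1$ modulo $p$. So Corollary~\ref{cor:red} and Lemma~\ref{lem:building} give $\Lambda_{G,N}\equiv\Theta\pmod p$.

Let $\psi$ be the product of the Steinberg characters of the $n$ factors of $N$. It is irreducible, is invariant under $G$, and has degree $|N|_p$. It occurs once in $\mathbb C\Omega_\emptyset^*$, and it does not occur in $\mathbb C\Omega_J^*$ for $J\ne\emptyset$ (see \cite{Curtis}). The $\psi$-isotypic component $V$ of $\mathbb C\Omega_\emptyset^*$ is thus a $G$-module whose character $\hat\psi$ extends $\psi$.

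If $V'$ is a $G$-module with character $\xi$, then the average of $\xi\overline{\hat\psi}$ over a coset $gN$ is the trace of $g$ on $\operatorname{Hom}_N(V,V')$. Therefore
\[
\sum_{x\in gN}\Theta(x)\overline{\hat\psi(x)}=\pm|N|.
\]
Split $gN$ into orbits $C$ under conjugation by $N$. The sum of the elements of $C$ commutes with $N$. So it acts on $V$ as the scalar $\omega_C=|C|\hat\psi(C)/\psi(1)$, which is an algebraic integer. We obtain
\[
\sum_C\Theta(C)\,\overline{\omega_C}=\pm|N|/|N|_p.
\]
The right side is prime to $p$, and hence so is some $\Theta(C)$.
\end{proof}

\subsection{The $p$-part of the Euler characteristic}

Let $q_i$ ($i\in I$) be the parameters of the $BN$-pair, and set $\pi=\prod_{i\in I}q_i$. For $w\in W$, let $q_w$ be the product of the $q_i$ along a reduced word, and let $\Des(w)$ be the descent set. The Bruhat decomposition gives
\begin{equation}\label{eq:bruhat}
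|\Omega_J|=\sum_{\Des(w)\cap J=\emptyset}q_w.
\end{equation}

\begin{lem}\label{lem:index}
If $H<T$ and $O_p(H)=1$, then $[T:H]_p^2\ge\pi$.
\end{lem}

\begin{proof}
Suppose first that $H$ lies in a proper parabolic subgroup $P$ of type $J$. Then $H\cap O_p(P)=1$, and $|O_p(P)|$ is the largest term of (\ref{eq:bruhat}). As the Coxeter diagram is a tree, each node is the only descent of some Coxeter element. So $|O_p(P)|\ge\pi$.

It remains to show that $[T:M]_p^2\ge\pi$ for each nonparabolic maximal subgroup $M$. The maximal subgroups in the families
\[
L_2,\ L_3,\ L_4,\ U_3,\ U_4,\ U_5,\ PSp_4,\ {}^2B_2,\ {}^2G_2
\]
are listed in \cite[Chapter 8]{BHR}. For every other $T$, the order formulas give $|T|_p^3\ge|T|\,\pi^{3/2}$, so our inequality holds when $|M|^3<|T|$. The maximal subgroups with $|M|^3\ge|T|$ are either geometric subgroups of classical groups, with orders given in \cite[Chapter 4]{KL}, or appear in the tables of Alavi and Burness \cite[Theorems 4 and 5]{AB}. The nonparabolic subgroups on these lists satisfy the following bounds, each of which suffices.
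\[
\begin{array}{l|l|l}
T&\pi&[T:M]_p\ge\\\hline
L_2(q)&q&q^{1/2}\\
L_d(q),\ d\ge3&q^{d-1}&q^{d-2}\\
U_3(q),\ {}^2G_2(q)&q^3&q^2\\
U_d(q),\ d\ge4&q^{d-1}\text{ or }q^d&q^{d-2}\\
PSp_{2m}(q),\ \Omega_{2m+1}(q),\ P\Omega^\pm_{2m}(q)&q^m&q^{m-1}\\
{}^2B_2(q),\ G_2(q)&q^2&q\\
{}^2F_4(q),\ {}^3D_4(q),\ F_4(q)&q^3\text{ or }q^4&q^4\\
E_6^\pm(q),\ E_7(q),\ E_8(q)&q^6,\ q^7,\ q^8&q^{12}
\end{array}
\]
\end{proof}

\begin{lem}\label{lem:liev}
Let $t=2n$. In case (3) of Theorem~\ref{thm:B}, we have $v_p(\Phi^{(t)})=v_p(t\pi)$. In case (4), we have $v_p(\Phi^{(t)})\le v_p(t\pi)$.
\end{lem}

\begin{proof}
By (\ref{eq:bruhat}) and inclusion-exclusion,
\[
\Phi^{(t)}=\pm\sum q_{w_1}\cdots q_{w_t},
\]
summed over the tuples in $W^t$ for which $\bigcup_j\Des(w_j)$ meets every orbit of $X$ on $I$.

Suppose that $X$ acts trivially on $I$. Then every term is divisible by $\pi$. A term equals $\pi$ exactly when each element of $I$ occurs just once in the tuple and each $w_j$ is a product of commuting generators. Such tuples are the proper $t$-colorings of the Coxeter diagram, so there are $t(t-1)^{|I|-1}$ of them.

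Group the tuples into orbits under cyclic rotation. An orbit of size $t/j$ contributes a multiple of $(t/j)\pi^j$. As $\pi\ge4$, this has valuation greater than $v_p(t\pi)$ when $j>1$. The same is true of each orbit of size $t$ that does not consist of colorings. Since $p\nmid t-1$, the first claim follows.

In case (4), we may now assume that $X$ acts nontrivially on $I$. Then $T$ is untwisted of type $A$, $D$ or $E_6$, and every $q_i$ equals $q$. The smallest terms equal $q^{|I/X|}$. Their number is $\sum_Y2^{c(Y)}$, where $Y$ runs over the transversals of the orbits and $c(Y)$ counts the components of the subdiagram on $Y$. This number is $4\cdot3^{m-1}$ for $A_{2m}$ and $A_{2m+1}$, is $4$ or $6$ in type $D$, and is $12$ for $E_6$. It is prime to $p$, so $\Phi^{(2)}$ has $p$-part $q^{|I/X|}\le\pi$.
\end{proof}

We now finish cases (3) and (4) of Lemma~\ref{lem:nondiv}. If $T=L_2(4)$ and $n=2$, we regard $T$ as $L_2(5)$. Put $b=\lceil v_p(\pi)/2\rceil$. By Lemmas~\ref{lem:building} and~\ref{lem:index}, every proper supplement $K$ with $\Phi(K)\ne0$ satisfies $O_p(K\cap T)=1$ and $v_p([X:K])\ge b$. Moreover,
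\[
v_p(t\pi)\le v_p(2)+(n-1)+2b\le v_p(2)+bt.
\]
If $v_p(|T|)\ge2$, then $b<v_p(|T|)$, and Lemma~\ref{lem:sharp} gives $v_p(E_X^{(t)})=v_p(\Phi^{(t)})$. Otherwise $T=L_2(p)$, and Lemma~\ref{lem:cong} gives the same conclusion because $v_p(tp)<t$.

Finally, $\pi$ divides $|T|$, and $v_p(2n)<(\max(n,2)-1)\,v_p(|T|)$. Hence $v_p(E_X^{(2n)})<\max(n,2)\,v_p(|T|)$, as required.

\section{Sporadic groups and $A_7$}\label{sec:spor}

Here we prove Lemmas~\ref{lem:cosets} and~\ref{lem:nondiv} in the remaining cases. For each $X$, we choose a prime $p$ with $|T|_p=p$ and fix a subgroup $P$ of order $p$. We give an integral virtual $(X,T)$-set $\Phi$ that has mark $1$ at $X$ and vanishes at all proper supplements containing $P$. By Lemma~\ref{lem:cong}, Lemma~\ref{lem:nondiv} follows once we check that $p^2\nmid\Phi^{(2)}$.

The maximal subgroups are taken from \cite{Atlas}, with the additions in \cite{Wilson,DLP}. We name each supplement by its intersection with $T$.

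\subsection{A unique maximal supplement}

In Table~\ref{tab:one}, $P$ lies in a unique maximal supplement $M$, so we take $\Phi=1-[X/M]$. The last column gives $[X:M]$ modulo $p^2$. It is never $\pm1$, so $p^2\nmid\Phi^{(2)}$.

\begin{table}[ht]
\caption{Groups with a unique maximal supplement containing $P$}\label{tab:one}
\small
\[
\begin{array}{lrlr|lrlr}
X&p&M\cap T&&X&p&M\cap T&\\\hline
S_7&7&7{:}3&22&Ru&29&L_2(29)&755\\
M_{11}&11&L_2(11)&12&O'N.2&31&31{:}15&590\\
M_{22},\ M_{22}.2&11&L_2(11)&67&Co_3&23&M_{23}&461\\
M_{23}&23&23{:}11&116&Co_2&23&M_{23}&369\\
J_1&19&19{:}6&96&HN,\ HN.2&19&U_3(8){:}3&134\\
J_3.2&19&19{:}9&267&Ly&67&67{:}22&3150\\
J_4&43&43{:}14&44&Fi_{24}',\ Fi_{24}&29&29{:}14&639\\
HS.2&11&M_{22}&100&\mathbb B&47&47{:}23&1552\\
McL.2&11&M_{11}&23&\mathbb M&47&2.\mathbb B&518\\
He,\ He.2&17&S_4(4){:}2&35&&&&
\end{array}
\]
\end{table}

Whenever $X\ne T$ in this table, $[X:M]$ is even. A $2$-element of $X\setminus T$ then fixes an even number of points of $X/M$. As $T$ is transitive, the average number of fixed points over $X\setminus T$ is $1$. So some element of $X\setminus T$ has no fixed point, and this element is $p$-generating.

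\subsection{Several maximal supplements}

In Table~\ref{tab:two}, we obtain $\Phi$ by inclusion-exclusion. The last column gives $\Phi^{(2)}/p$ modulo $p$, and is never zero. A coefficient $2$ may stand for two conjugacy classes of subgroups of the same order.

\begin{table}[ht]
\caption{Groups with several maximal supplements containing $P$}\label{tab:two}
\small
\[
\begin{array}{lrlr}
X&p&\Phi&\\\hline
A_7&7&1-2[L_3(2)]+[7{:}3]&5\\
M_{12}&11&1-2[M_{11}]-[L_2(11)]+[L_2(11)]'+[11{:}5]&2\\
M_{12}.2&11&1-2[L_2(11)]+[11{:}5]&9\\
J_2,\ J_2.2&7&1-[U_3(3)]-[L_3(2){:}2]+[L_3(2)]&2\\
J_3&19&1-2[L_2(19)]+[19{:}9]&14\\
HS&11&1-[M_{22}]-2[M_{11}]+2[L_2(11)]&8\\
McL&11&1-2[M_{22}]-[M_{11}]+2[L_2(11)]&9\\
O'N&31&1-2[L_2(31)]+[31{:}15]&28\\
Suz&13&1-[G_2(4)]-2[L_3(3){:}2]-[L_2(25)]+2[13{:}6]+[13{:}2]&2\\
Suz.2&13&1-[G_2(4)]-[L_2(25)]+[13{:}2]&10\\
{}^2F_4(2)'&13&1-2[L_3(3){:}2]-[L_2(25)]+[13{:}6]+[13{:}2]&8\\
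{}^2F_4(2)&13&1-[13{:}6]-[L_2(25)]+[13{:}2]&3\\
Co_1&13&1-[3.Suz{:}2]-[(A_4\times G_2(4)){:}2]+[(3\times G_2(4)){:}2]&5\\
Fi_{22}&13&1-2[\Omega_7(3)]-[{}^2F_4(2)']+[G_2(3)]+2[L_3(3){:}2]-[13{:}6]&5\\
Fi_{22}.2&13&1-[G_2(3)]-[{}^2F_4(2)']+[13{:}6]&3\\
Fi_{23}&23&1-[2^{11}.M_{23}]-[L_2(23)]+[23{:}11]&4\\
Th&31&1-[2^5.L_5(2)]-[31{:}15]+[31{:}5]&19
\end{array}
\]
\end{table}

The maximal supplements of order divisible by $p$ are the terms with negative coefficient, other than $13{:}6$ for $Fi_{22}$. Each class has one member containing $P$, except that $P$ lies in two conjugates of $U_3(3)$, three of $L_2(25)$, three of $2^5.L_5(2)$, and four of $3.Suz{:}2$. Two maximal supplements containing $P$ meet inside $N_X(P)$, with the following exceptions.
\begin{itemize}
\item In $M_{12}$, the two subgroups $M_{11}$ meet in a nonmaximal $L_2(11)$, written $[L_2(11)]'$.
\item In $J_2$ and $J_2.2$, any two of the three meet in the same $L_3(2)$. In $HS$ and $McL$, any two of the three meet in the same $L_2(11)$.
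\item In $Co_1$, the five subgroups are the normalizers of the $A_4$ centralizing $P$ and of its four subgroups of order $3$.
\item In $Fi_{22}$, the two subgroups $\Omega_7(3)$ meet in $G_2(3)$. Each meets ${}^2F_4(2)'$ in an $L_3(3){:}2$, and the triple intersection is $13{:}6$.
\end{itemize}

Five groups in Table~\ref{tab:two} are not simple, namely $M_{12}.2$, $J_2.2$, $Suz.2$, ${}^2F_4(2)$ and $Fi_{22}.2$. They contain outer elements of orders $6$, $24$, $22$, $20$ and $42$, respectively. No maximal supplement in the corresponding row has an outer element of the given order. So these elements are $p$-generating, which completes the proof of Lemma~\ref{lem:cosets}.

The last group is $M_{24}$, for which we take $p=11$. The maximal subgroups of order divisible by $11$ are $M_{23}$, $M_{22}{:}2$, $M_{12}{:}2$ and $L_2(23)$. The group $P$ fixes two of the $24$ points. Thus $1-[M_{23}]-[M_{22}{:}2]+[M_{22}]$ has mark $0$ at each overgroup of $P$ that fixes a point or a pair, and has mark $1$ at every other overgroup. We obtain $\Phi$ by subtracting the corresponding expressions inside $M_{12}{:}2$ and $L_2(23)$, which are
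\[
[M_{12}{:}2]-[M_{11}]-[L_2(11){:}2]+[L_2(11)]\quad\text{and}\quad[L_2(23)]-[23{:}11]-[11{:}2]+[11].
\]
This gives
\[
\Phi^{(2)}=(1-40320^2)(1-24^2-276^2+552^2)-1288^2(1-24^2-144^2+288^2),
\]
which is congruent to $99$ modulo $121$. The proof of Lemma~\ref{lem:nondiv} is complete.

\end{document}
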